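\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large INTERSECTION DENSITY OF $\PSL(2,q)$ WITH CYCLIC\\
POINT STABILIZERS IN LARGE CHARACTERISTIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
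\end{center}

\begin{abstract}
Let $q$ be a power of an odd prime $p$, and let $\PSL(2,q)$ act on the cosets of a cyclic subgroup of order $r$, where $r$ divides $(q-1)/2$ or $(q+1)/2$. Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v si\v c found the intersection density of this action for $r=3$ and $q\equiv1\pmod 3$. We find it for every prime $r\ge5$, for every power of $2$, and for every integer $r\ge10^4$, provided that $p$ avoids an explicit finite set depending on $r$. The density is $2$ for even $r$. For odd $r$ it is $(3r-1)/(2r)$ if $r$ divides $q-1$, and $1$ if $r$ divides $q+1$.
\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} intersection density, projective special linear group, Gram matrix, roots of unity.

\noindent{\em Math. Subj. Class.:} 05C25, 05D05, 20B25.
\end{quotation}

\section{Introductory remarks}

The Erd\H os-Ko-Rado theorem \cite{EKR} on intersecting families of sets has a counterpart for permutations. A subset $\F$ of a finite transitive permutation group $G$ is {\em intersecting} if any two of its members agree at some point. The {\em intersection density} $\rho(G)$, introduced in \cite{LSP}, is the largest size of an intersecting set divided by the order of a point stabilizer. Stabilizers are intersecting, so $\rho(G)\ge1$. In the case of equality $G$ has the {\em EKR-property}.

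Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v si\v c \cite[Theorem~6.1]{HKKM} proved that if $q=p^e\equiv1\pmod3$, then $\PSL(2,q)$ acting on the cosets of $\ZZ_3$ has density $4/3$ for $p\ne5$ and density $2$ for $p=5$. They also treated $p=3$. Meagher and Razafimahatratra \cite{MR26} dealt with $q\equiv2\pmod3$, where the answer is $1$ or $4/3$, depending on $q$ modulo $5$. Behajaina, Maleki and Razafimahatratra \cite{BMR} settled the stabilizer $\ZZ_p$. For $\ZZ_r$, with $r$ an odd prime dividing $(q-1)/2$, they obtained a lower bound, together with computations for $r\in\{5,7\}$ and $q\le100$. They point out that the method used for $r=3$ breaks down, because the graph on the elements of order $r$ is no longer vertex-transitive. The related problem from \cite{HKKM}, in which the stabilizer is fixed and the group is arbitrary, was solved in \cite{FHK}.

Throughout this paper $q$ is a power of an odd prime $p$, the integer $r\ge2$ divides $(q-1)/2$ or $(q+1)/2$, and $G$ is $\PSL(2,q)$ acting on the cosets of a cyclic subgroup of order $r$. We prove that
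\begin{equation}\label{eq:main}
\rho(G)=\begin{cases}
2&\text{if $r$ is even},\\[2pt]
\dfrac{3r-1}{2r}&\text{if $r$ is odd and } q\equiv1\pmod r,\\[6pt]
1&\text{if $r$ is odd and } q\equiv-1\pmod r,
\end{cases}
\end{equation}
whenever $r$ is a power of $2$, or a prime $r\ge5$, or any integer $r\ge10^4$, and $p$ lies outside a finite set $E_r$ defined in Section~\ref{sec:pre}. All members of $E_r$ are smaller than $43^{\varphi(2r)}$, where $\varphi$ is Euler's function, and their number is bounded by a polynomial in $r$. At $r=3$ the middle line of \eqref{eq:main} is the value $4/3$ of \cite{HKKM}, and the case $p=5$ of that result shows why exceptional characteristics have to be expected.

What is new in \eqref{eq:main} is the upper bounds. To prove them we lift the matrix of traces of an intersecting set to characteristic zero, where it and all its Galois conjugates have rank at most $4$. Using conjugation to produce extra equations for roots of unity is a known device; see Beukers and Smyth \cite{BS}. The resulting problem is akin to the classification of vectors in $\mathbb R^3$ forming rational angles \cite{KKPR}, which we do not use.

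Section~\ref{sec:pre} contains the lower bounds and the passage to characteristic zero. Formula \eqref{eq:main} is then proved for powers of $2$ in Section~\ref{sec:2}, for primes in Section~\ref{sec:p}, and for large $r$ in Section~\ref{sec:large}, which ends with the cases that remain open.

\section{Preliminaries}\label{sec:pre}

\subsection{Properties of $\PSL(2,q)$}

The following facts are classical (see \cite[Chapter~3, \S6]{Sz}). For each divisor $d$ of $r$, the cyclic subgroups of order $d$ of $\PSL(2,q)$ are conjugate. Each cyclic subgroup of order $r$ lies in a dihedral subgroup of order $2r$. So a non-identity element of $G$ fixes a point exactly when its order divides $r$. It follows that $x,y\in\SL(2,q)$ represent distinct intersecting elements exactly when
\begin{equation}\label{eq:trace}
\Tr(x^{-1}y)=\lambda+\lambda^{-1}\quad\text{for some $\lambda$ with }\lambda^{2r}=1,\ \lambda\ne\pm1 .
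\end{equation}
We write $\mu_r$ for the group of $r$th roots of unity.

We claim no novelty for the next proposition. Its second construction is a version of the one given for $\PGL(2,q)$ in \cite{MR21}; see also \cite{BMR}.

\begin{proposition}\label{prop:lower}
For every $p$, the density $\rho(G)$ is at least the right-hand side of \eqref{eq:main}.
\end{proposition}

\begin{proof}
For even $r$, a dihedral subgroup of order $2r$ is intersecting. Let $r$ be odd and $q\equiv1\pmod r$. Let $R$ contain one element from each pair $\{a,a^{-1}\}$ in $\mu_r\setminus\{1\}\subset\FF_q$. Take the $(3r-1)/2$ matrices
\[
\begin{bmatrix}a&0\\0&a^{-1}\end{bmatrix}\ (a\in\mu_r\setminus R),\qquad
\begin{bmatrix}a&a-a^{-1}\\0&a^{-1}\end{bmatrix}\ (a\in R),\qquad
\begin{bmatrix}b&0\\b^{-1}-b&b^{-1}\end{bmatrix}\ (b\in R).
\]
For one matrix of the second kind and one of the third, \eqref{eq:trace} holds with $\lambda=ab$. For any other pair it holds with $\lambda$ the ratio of the upper left entries.
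\end{proof}

\subsection{Configurations}

Let $V$ be the space of complex $2\times2$ matrices with the non-degenerate symmetric form
\[
(x,y)=x_{11}y_{22}+x_{22}y_{11}-x_{12}y_{21}-x_{21}y_{12}.
\]
Thus $(x,x)=2\det x$, and $(x,y)=\Tr(x^{-1}y)$ if $\det x=1$. Points, lines and planes are those of $\PP(V)=\PP^3$. A {\em tangent plane} is a plane $N^\perp$ with $N$ isotropic. The form has rank $2$ on a tangent plane and rank $3$ on any other plane. The isometries $x\mapsto gxg'$, with $g,g'\in\SL(2,\CC)$, take any tangent plane to the plane of upper triangular matrices.

A {\em configuration} is a finite set $\F\subset\SL(2,\CC)$ in which any two distinct elements satisfy \eqref{eq:trace}. We always put $n=|\F|$. We may apply the above isometries to $\F$ and change the signs of its elements. We call $\F$ {\em non-split} if any three of its points that lie in a tangent plane are collinear.

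\begin{lemma}\label{lem:basic}
Let $\F$ be a configuration.
\begin{enumerate}[(i)]
\itemsep=0pt
\item A line through two points of $\F$ can be moved to the line of diagonal matrices, with either point going to $I$. It then lies in exactly two tangent planes, $x_{21}=0$ and $x_{12}=0$.
\item A tangent plane, and hence a line, contains at most $r$ points of $\F$.
\item A subset of $\F$ whose Gram matrix has rank at most $2$ lies in a tangent plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $x^{-1}y$ is diagonalizable. For upper triangular $x,y$ we may take $\lambda=x_{11}/y_{11}$. So the numbers $x_{11}^2$ are distinct and lie in one coset of $\mu_r$, which gives (ii). In (iii) we may assume that the subset has at least two points. Its span is then not $V$, so it is a line or a plane of rank $2$.
\end{proof}

An {\em axis} of $\F$ is a line $\ell$ through two points of $\F$ such that $\F$ is covered by the two tangent planes through $\ell$. Given an axis, we denote these planes by $\Pi_U,\Pi_L$, and put $U=\F\setminus\Pi_L$ and $L=\F\setminus\Pi_U$.

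\begin{lemma}\label{lem:axis}
Let $r$ be odd and let $\ell$ be an axis of $\F$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item If $\F$ is non-split, then $n\le r$.
\item If $n>(3r-1)/2$, then $|U|,|L|\ge(r+1)/2$. If in addition some axis contains two points of $U$, then $L$ spans a line, and this line is not an axis.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\F\subset\ell$. The first claim in (ii) follows from $n\le r+|U|$ and $n\le r+|L|$. An axis through two points of $U$ lies in $\Pi_U$ and in a second tangent plane $\Pi'\ne\Pi_L$. Hence $L$ lies on the line $\Pi'\cap\Pi_L$. If this line were an axis, then $\Pi'$ would contain $U$ as well as $L$, and so at least $r+1$ points.
\end{proof}

\subsection{Passing to characteristic zero}

Let $\Theta_r=\{\lambda+\lambda^{-1}:\lambda\in\CC,\ \lambda^{2r}=1\}$. Consider the non-zero determinants of order at most $5$ with entries in $\Theta_r$. Let $E_r$ be the set of primes dividing the norm, from $\QQ(\Theta_r)$ to $\QQ$, of one of them. The field has degree $\varphi(2r)/2$. By Hadamard's inequality, every conjugate of such a determinant has absolute value at most $(2\sqrt5)^5<43^2$. There are at most $2(r+1)^{25}$ determinants, and each norm has fewer than $6r$ prime divisors. Therefore
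\[
\max E_r<43^{\varphi(2r)}\qquad\text{and}\qquad |E_r|\le12(r+1)^{26}.
\]

\begin{proposition}\label{prop:lift}
Let $p\notin E_r$. For every intersecting set of $G$ there is a configuration of the same size. If $r$ is odd and $q\equiv-1\pmod r$, it can be chosen non-split.
\end{proposition}

\begin{proof}
Choose representatives in $\SL(2,q)$. Their Gram matrix $\bar\Gamma=(\Tr(x^{-1}y))$ has rank at most $4$. Fix a ring homomorphism $\ZZ[\mu_{2r}]\to\overline\FF_p$. It is bijective on the $2r$th roots of unity, so $\bar\Gamma$ lifts to a symmetric matrix $\Gamma$ over $\Theta_r$. Since $p\notin E_r$, a minor of $\Gamma$ of order at most $5$ vanishes if and only if its reduction does. So $\Gamma$ has rank at most $4$, and it is the Gram matrix of vectors spanning a non-degenerate subspace of $V$. These vectors form a configuration.

Let $r$ be odd and $q\equiv-1\pmod r$. Suppose that three of the vectors lie in a tangent plane. Then the corresponding $x,y,z\in\SL(2,q)$ have a singular Gram matrix. The eigenvalues of $x^{-1}y$ are not in $\FF_q$, so the form is anisotropic on $P=\la x,y\ra\le M_2(\FF_q)$. The discriminant of $M_2(\FF_q)$ is a square, so the form is anisotropic on $P^\perp$ too. The component of $z$ in $P^\perp$ is isotropic, and hence $z\in P$. Thus the three rows of $\bar\Gamma$ are dependent, and so are the three rows of $\Gamma$. As the configuration spans a non-degenerate space, the three vectors are dependent.
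\end{proof}

By Propositions~\ref{prop:lower} and~\ref{prop:lift}, formula \eqref{eq:main} holds for $p\notin E_r$ once we know that every configuration satisfies
\begin{equation}\label{eq:goal}
n\le2r\ \ (r\text{ even}),\qquad n\le\tfrac{3r-1}2\ \ (r\text{ odd}),\qquad n\le r\ \ (r\text{ odd, $\F$ non-split}).
\end{equation}

\subsection{Galois conjugates and B\'ezout's inequality}

An automorphism $\sigma$ of $\CC$, applied entrywise, preserves linear dependence in $V$. Let $T_k$ be the polynomial with $T_k(\lambda+\lambda^{-1})=\lambda^k+\lambda^{-k}$. If $k$ is coprime to $2r$, then some $\sigma$ acts on $\mu_{2r}$ as the $k$th power map. For this $\sigma$,
\begin{equation}\label{eq:galois}
(x^\sigma,y^\sigma)=T_k\big((x,y)\big)\qquad(x,y\in\F).
\end{equation}
In particular, the matrix $\big(T_k((x,y))\big)_{x,y\in\F}$ has rank at most $4$.

We also need a standard form of B\'ezout's inequality (compare \cite[\S12.3]{Fu}).

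\begin{lemma}\label{lem:bezout}
If $Y\subseteq\PP^3$ is the common zero set of some forms of degree $k$, then $\sum_Zk^{\dim Z}\deg Z\le k^3$, where $Z$ runs over the irreducible components of $Y$.
\end{lemma}

\begin{proof}
Start with the list consisting of $\PP^3$. Whenever a member is not contained in $Y$, cut it with one of the forms not vanishing on it, and replace it by the resulting components. The sum over the list never increases, and the final list includes every component of $Y$.
\end{proof}

\section{Groups with point stabilizers of order a power of $2$}\label{sec:2}

\begin{theorem}\label{thm:2}
If $r$ is a power of $2$ and $p\notin E_r$, then $\rho(G)=2$.
\end{theorem}

\begin{proof}
Add the matrices \eqref{eq:galois} over the $r/2$ odd integers $k$ with $0<k<r$. The entry of the sum corresponding to $\lambda$ is $\lambda\sum_{j=0}^{r-1}\lambda^{2j}$. This is $r$ on the diagonal and $0$ elsewhere. So the sum has rank $n$, and $n\le4\cdot r/2$.
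\end{proof}

\section{Groups with point stabilizers of prime order}\label{sec:p}

In this section $r\ge5$ is a prime, $\F$ is a configuration, $\zeta$ generates $\mu_r$, and $c_a=\zeta^a+\zeta^{-a}$. Put $\pi=2-c_1$. Then $\ZZ[c_1]/(\pi)=\FF_r$ and $c_a\equiv2-a^2\pi\pmod{\pi^2}$. For $x,y\in\F$ write
\[
(x,y)=\eps(x,y)\,c_a,\qquad \eps(x,y)=\pm1,\qquad s(x,y)=a^2\in\FF_r .
\]
Both $\eps$ and $s$ are well defined, and $s(x,y)\ne0$ for $x\ne y$. Choose $\sigma$ with $\zeta^\sigma=\zeta^2$. Then
\begin{equation}\label{eq:square}
(x^\sigma,y^\sigma)=\eps(x,y)\big((x,y)^2-2\big).
\end{equation}
The letter $J$ denotes an all-ones matrix. We first describe the signs.

\begin{lemma}\label{lem:classes}
After changes of sign, $\F$ splits into $h\in\{1,3,4\}$ non-empty classes, with $\eps=1$ inside each class and $\eps=-1$ between classes. Moreover:
\begin{enumerate}[(i)]
\itemsep=0pt
\item No tangent plane meets three classes, and any three collinear points lie in one class.
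\item If $h=4$, then $n=4$.
\item If $h=3$, then each class lies in a tangent plane. There is a map $\omega\colon\F\to\FF_r$, injective on each class, such that for $x,x'$ in one class and $y,y'$ in another,
\begin{equation}\label{eq:contrast}
s(x,y)-s(x,y')-s(x',y)+s(x',y')=2(\omega_x-\omega_{x'})(\omega_y-\omega_{y'}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix is congruent to $2\eps$ modulo $\pi$, so $\eps$ has rank at most $4$ over $\FF_r$. Change signs so that one row of $\eps$ consists of ones. Then $\eps=J-2A$, where $A$ is the adjacency matrix of a graph with an isolated vertex, and $A$ has rank at most $3$ over $\FF_r$. The graphs $2K_2$, $P_4$, the triangle with a pendant edge, and $K_4$ have determinants $1,1,1,-3$. So none of them is an induced subgraph. Hence the non-isolated vertices, if there are any, induce a complete multipartite graph with two or three parts. Changing the signs of the isolated vertices gives the classes.

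(i) For $h\ge3$, the Gram matrix of points from distinct classes is congruent to $2(2I-J)$. This is invertible modulo $\pi$ in orders $3$ and $4$, which proves the first claim. Three collinear points can be taken to be $\pm\diag(f,f^{-1})$ with $f\in\mu_r$. They satisfy a linear relation whose coefficients are of the form $\pm(\zeta^i-\zeta^{-i})/(\zeta-\zeta^{-1})$ with $r\nmid i$, and these are units. So the three rows of $\eps$ satisfy a relation over $\FF_r$ with non-zero coefficients. Rows from two or three distinct classes are independent, so the points lie in one class.

(ii), (iii) Choose representatives $e_1,\dots,e_h$ of the classes. Let $v,v'$ be differences of two points from one class (possibly different classes for $v$ and $v'$). All $(v,e_i)$ and $(v',e_i)$ are divisible by $\pi$, and the Gram matrix of the $e_i$ is invertible modulo $\pi$. So the projections of $v,v'$ to $\la e_1,\dots,e_h\ra$ contribute a multiple of $\pi^2$ to $(v,v')$. The orthogonal complement has dimension $4-h$. Hence the matrix $\big((v,v')/\pi\big)$ has rank at most $4-h$ modulo $\pi$. Its diagonal entry at $v=x-x'$ is $2s(x,x')$, and (ii) follows.

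For $h=3$ this matrix has the form $\big(2u(v)u(v')\big)$ with $u$ additive and $\FF_r$-valued. Put $\omega_x=u(x-e_i)$ for $x$ in the class of $e_i$. Differences from distinct classes give \eqref{eq:contrast}. The diagonal gives $(x,x')=c_{\omega_x-\omega_{x'}}$ inside a class. So $\omega$ is injective on the class, and the Gram matrix of the class has rank at most $2$. Now apply Lemma~\ref{lem:basic}(iii).
\end{proof}

From now on the signs are chosen as in Lemma~\ref{lem:classes}.

\begin{lemma}\label{lem:three}
A line containing three points of $\F$ is an axis.
\end{lemma}

\begin{proof}
The points lie in one class, so we may take them to be $\diag(f,f^{-1})$ for three values $f\in\mu_r$. For $y\in\F$, equation \eqref{eq:square} reads
\[
y_{22}^\sigma f^2+y_{11}^\sigma f^{-2}=\pm\big((y_{22}f+y_{11}f^{-1})^2-2\big),
\]
with a sign independent of $f$. The functions $f^2,1,f^{-2}$ are independent on these three values. Hence $y_{11}y_{22}=1$, that is, $y_{12}y_{21}=0$.
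\end{proof}

\begin{lemma}\label{lem:five}
Suppose that five points of one class lie in a tangent plane $\Pi$ and no three of them are collinear. Then $n\le r+2$.
\end{lemma}

\begin{proof}
Take the points $x_1=I,x_2,\dots,x_5$ to be upper triangular, with diagonal entries $f_i^{\pm1}\in\mu_r$. The relations $\sum\gamma_ix_i^\sigma=0$ form a space of dimension at least $2$. By \eqref{eq:square}, each relation gives a quadratic form
\[
Q_\gamma(y)=\sum_i\gamma_i\big((x_i,y)^2-2\det y\big)
\]
that vanishes on $\F$. On $\Pi$ it equals $\sum\gamma_i(f_i^2y_{22}^2+f_i^{-2}y_{11}^2)=0$. So $Q_\gamma$ is $y_{21}$ times a linear form.

The map $\gamma\mapsto Q_\gamma$ is injective. Indeed, $\sum\gamma_i(x_i,y)^2$ has rank at most $3$ and $\det$ has rank $4$, so $Q_\gamma=0$ forces $\sum\gamma_i(x_i,y)^2=0$. Five points with no three collinear impose independent conditions on quadrics, and so $\gamma=0$.

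Therefore $\F\setminus\Pi$ lies on a line. If it had three points, this line would be an axis, with both its tangent planes different from $\Pi$. The $x_i$ would then lie on two lines, which is impossible. Hence $n\le r+2$.
\end{proof}

On the self-adjoint operators of a non-degenerate subspace of $V$ of dimension $3$ or $4$, define
\[
B(A,A')=\Tr(AA')-\tfrac12\Tr A\,\Tr A'.
\]
This form is non-degenerate, because the dimension is not $2$. The operators $\phi_x\colon y\mapsto(x,y)x$ satisfy $B(\phi_x,\phi_y)=(x,y)^2-2$ for $x,y\in\SL(2,\CC)$. We identify a self-adjoint operator $A$ with the quadric $(Ax,x)$.

\begin{lemma}\label{lem:cubic}
The space of quadrics containing a twisted cubic is not totally isotropic for $B$.
\end{lemma}

\begin{proof}
Choose coordinates $z_0,\dots,z_3$ in which the cubic is $(1,t,t^2,t^3)$. The space is spanned by $Q_0=z_0z_2-z_1^2$, $Q_1=z_0z_3-z_1z_2$ and $Q_2=z_1z_3-z_2^2$. Let $M=(m_{ij})$ be the inverse of the matrix of $(\ ,\ )$ in these coordinates. Up to a common factor,
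\[
B(z_az_b,z_cz_d)=m_{ac}m_{bd}+m_{ad}m_{bc}-m_{ab}m_{cd}.
\]
If the space is totally isotropic, then the pairs $(Q_0,Q_0)$, $(Q_0,Q_1)$, $(Q_1,Q_1)$, $(Q_1,Q_2)$, $(Q_2,Q_2)$ give
\begin{align}
m_{00}m_{22}-4m_{01}m_{12}+2m_{02}m_{11}+m_{11}^2&=0,\tag{a}\\
m_{00}m_{23}-m_{01}m_{22}-2m_{01}m_{13}+m_{03}m_{11}+m_{11}m_{12}&=0,\tag{b}\\
m_{00}m_{33}+m_{11}m_{22}-2m_{01}m_{23}-2m_{02}m_{13}+2m_{03}m_{12}&=0,\tag{c}\\
m_{01}m_{33}-m_{11}m_{23}-2m_{02}m_{23}+m_{03}m_{22}+m_{12}m_{22}&=0,\tag{d}\\
m_{11}m_{33}-4m_{12}m_{23}+2m_{13}m_{22}+m_{22}^2&=0.\tag{e}
\end{align}
We show that $\det M=0$, a contradiction. The dual form, evaluated on the osculating planes of the cubic, is a binary sextic and so has a zero. After a M\"obius change of $t$ we may therefore assume $m_{00}=0$. We are still free to apply $t\mapsto t+\tau$.

Suppose $m_{01}\ne0$. The translation adds $2\tau m_{01}$ to $m_{11}$, so we may assume $m_{11}=0$. By (a) and (b), $m_{12}=0$ and $m_{22}=-2m_{13}$. By (c) and (d), the non-zero vector
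\[
(-m_{01}m_{13},\ m_{02}^2-m_{01}m_{03},\ -m_{01}m_{02},\ m_{01}^2)
\]
lies in the kernel of $M$.

Suppose $m_{01}=m_{11}=0$. Then $\det M=(m_{02}m_{13}-m_{03}m_{12})^2$, which vanishes by (c).

Finally, suppose $m_{01}=0\ne m_{11}$. By (a) and (b), $m_{11}=-2m_{02}$ and $m_{03}=-m_{12}$. The translation adds $-3\tau m_{02}$ to $m_{12}$, so we may assume $m_{12}=m_{03}=0$. Then (c) gives $m_{22}=-m_{13}$, and (e) gives $m_{11}m_{33}=m_{13}^2$. Hence $\det M=-m_{02}^2(m_{11}m_{33}-m_{13}^2)=0$.
\end{proof}

\begin{lemma}\label{lem:eight}
Suppose that $h=1$, that no three points of $\F$ are collinear, and that no tangent plane contains five of them. Then $n\le8$.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, $B(\phi_x,\phi_y)=(x^\sigma,y^\sigma)$ on $\F$. Suppose that five points lie in a non-tangent plane. Their operators $\phi_x$ on that plane span a hyperplane of a non-degenerate $6$-dimensional space, so their Gram matrix has rank at least $4$. But the five points $x^\sigma$ are coplanar, a contradiction. So every plane contains at most four points of $\F$.

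Let $W$ be the span of the $\phi_x$, $x\in\F$, in the $10$-dimensional space of self-adjoint operators of $V$, and let $w=\dim W$. Since $B$ has rank at most $4$ on $W$,
\[
w-4\le\dim(W\cap W^\perp)\le10-w .
\]
So $w\le7$, and $W^\perp$ is totally isotropic if $w=7$. The map $A\mapsto A-\frac12(\Tr A)I$ is an isometry of $B$, and it takes $W^\perp$ onto the space of quadrics through $\F$. Thus there are at least three independent quadrics through $\F$, and if there are exactly three, they span a totally isotropic space.

Let $Y$ be the common zero set of these quadrics. An irreducible non-planar variety lying on three independent quadrics is a twisted cubic, and a twisted cubic lies on exactly three. By Lemma~\ref{lem:cubic}, every component $Z$ of $Y$ is therefore a point, a line, a plane curve of degree at least $2$, or a plane. In each case $|\F\cap Z|\le2^{\dim Z}\deg Z$. Lemma~\ref{lem:bezout} gives $n\le8$.
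\end{proof}

The primes $5$ and $7$ need some extra care.

\begin{lemma}\label{lem:small}
\begin{enumerate}[(i)]
\itemsep=0pt
\item If $r=5$, then $n\le7$.
\item If $r=7$ and $h=3$, then at most one class has four or more points.
\item If $r\in\{5,7\}$ and no three points of $\F$ lie in a tangent plane, then $n\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $h=1$ and $\F$ has eight points, with Gram matrix $\Gamma$. Then $\Gamma+\Gamma^\sigma=5I-J=:M$ and $\Gamma-\Gamma^\sigma=\sqrt5\,S$, where $S$ is symmetric with zero diagonal and all other entries $\pm1$. We have $M^{-1}=\frac15(I-\frac13J)$. Since $\Gamma$ and $\Gamma^\sigma$ have rank at most $4$, their images are complementary, and hence $\Gamma M^{-1}\Gamma^\sigma=0$. This says that
\[
5I-J=S^2-\tfrac13dd^{T},
\]
where $d$ is the vector of row sums of $S$. The diagonal gives $d_i^2=9$. Summing all entries then gives $(\sum d_i)^2=288$, which is not a square.

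Suppose that $h=3$ and $n\ge8$. Each class has at most five points, so two classes have at least two. Let $y\ne y'$ be in one class. By \eqref{eq:contrast}, on any other class $s(x,y)-s(x,y')$ is an injective affine function of $\omega_x$, and its values lie in $\{0,\pm2\}$. So all classes have at most three points, and two of them, $C$ and $C'$, have exactly three. For each pair $y,y'\in C'$ there is exactly one $x\in C$ with $s(x,y)=s(x,y')$, and $\omega_x$ is the mean of the other two values of $\omega$ on $C$. Since $s$ takes only two values on $C\times C'$, every $x\in C$ arises in this way. But two of three distinct elements of $\FF_5$ cannot both be the mean of the others.

(ii) Take four points from each of two classes, and consider the $4\times4$ matrix $(s(x,y))$, with entries in $\{1,2,4\}$. Label its columns by $\omega_y$. Every $4$-subset of $\FF_7$ is an affine image of $\{0,1,2,4\}$ or $\{1,2,3,4\}$, so we may use one of these sets as labels. Write $s_j$ for the entry of a row in column $j$. By \eqref{eq:contrast}:
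\begin{itemize}
\itemsep=0pt
\item $s_1-s_2$ takes four distinct values on the four rows;
\item $\kappa=s_1+2s_2+4s_4$ is the same for all rows;
\item $s_0-(2s_4-s_1)$, respectively $s_3-(2s_2-s_1)$, is the same for all rows.
\end{itemize}
So the values of $2s_4-s_1$, respectively $2s_2-s_1$, lie in a translate of $\{1,2,4\}$. These conditions are unchanged when the matrix is multiplied by $2$, so it suffices to consider $\kappa\in\{0,1,3\}$.

For $\kappa=1$ there are only three solutions $(s_1,s_2,s_4)$. For $\kappa=3$ the solutions are $(1,4,2)$, $(2,2,1)$, $(4,1,1)$, $(4,2,4)$. On them $2s_4-s_1$ takes the values $\{0,3,4,5\}$ and $2s_2-s_1$ the values $\{0,2,5\}$, and neither set lies in a translate of $\{1,2,4\}$.

For $\kappa=0$ the solutions are $(c,c,c)$ and $(c,2c,4c)$ with $c\in\{1,2,4\}$. So the rows are the three of the second kind and one row $(u,u,u)$. Here $2s_2-s_1$ takes four values, so the remaining label is $0$. The rows $(s_0,s_1,s_2,s_4)$ are then forced to be $(2u,u,u,u)$ and $(u,c,2c,4c)$ for $c=1,2,4$. Put $t_{a^2}=c_a$. The matrix $\big((x,y)\big)$ is, up to sign, a bordered circulant, with determinant
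\[
\pm7(t_{2u}+3t_u^2)=\pm7(t_{2u}+3t_{4u}+6).
\]
This is non-zero, because $1,t_{2u},t_{4u}$ are independent over $\QQ$. But the four points $x$ are coplanar, a contradiction.

(iii) Let $h=1$, and give the pair $\{x,y\}$ the colour $a\in\{1,\dots,(r-1)/2\}$ if $(x,y)=c_a$. A triangle whose colours satisfy $a\pm b\pm c\equiv0\pmod r$ has Gram rank $2$, and so does not occur. For $r=5$, all pairs therefore have the same colour.

For $r=7$, a triangle that is not monochromatic has colours $(1,1,3)$, $(2,2,1)$ or $(3,3,2)$. No point $v$ sees all three colours, since the other ends of the three pairs would form a triangle with colours $(1,2,3)$. Suppose that $v$ sees two colours, which by symmetry are $1$ and $3$, and let $vz$ have colour $1$. If $xy$ had colour $2$, then $vx,vy$ would have colour $3$ and $zx,zy$ colour $1$, giving a triangle $(1,1,2)$. So only colours $1$ and $3$ occur, and the pairs of colour $3$ form disjoint cliques.

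In all cases the Gram matrix is $cJ$ plus a block diagonal matrix with blocks $(2-c')I+(c'-c)J$. Here either all blocks have size one, or $r=7$ and $1,c,c'$ are independent over $\QQ$. The blocks are thus invertible, so $n-1\le4$.

If $h=3$, then each class has at most two points, which settles $r=7$. For $r=5$, the union of two classes has $h=1$ after a change of signs, so $s$ is constant on its pairs. By \eqref{eq:contrast}, at most one class has two points, and $n\le4$. The case $h=4$ is Lemma~\ref{lem:classes}(ii).
\end{proof}

\begin{theorem}\label{thm:prime}
Let $r\ge5$ be a prime and $p\notin E_r$. Then $\rho(G)=(3r-1)/(2r)$ if $q\equiv1\pmod r$, and $\rho(G)=1$ if $q\equiv-1\pmod r$.
\end{theorem}

\begin{proof}
We prove \eqref{eq:goal}. We may assume that $h\in\{1,3\}$.

Let $\F$ be non-split. If three points are collinear, then $n\le r$ by Lemmas~\ref{lem:three} and~\ref{lem:axis}(i). Otherwise every tangent plane contains at most two points. Then $n\le8$ by Lemmas~\ref{lem:eight} and~\ref{lem:classes}(iii), and Lemma~\ref{lem:small}(iii) covers $r=5,7$.

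Now let $\F$ be arbitrary, and suppose that $n\ge(3r+1)/2$. By Lemma~\ref{lem:small}(i) we have $r\ge7$, so $n>r+2>8$.

Assume first that $h=1$. By Lemmas~\ref{lem:five}, \ref{lem:eight} and~\ref{lem:three} there is an axis. Take it to be the diagonal line, with $I\in\F$, so that all diagonal entries lie in $\mu_r$. For $x\in U$ and $y\in L$ put $b_x=x_{12}\ne0$, $d_y=y_{21}\ne0$ and $e_{xy}=x_{11}y_{22}+x_{22}y_{11}$. Then $(x,y)=e_{xy}-b_xd_y$ and $e_{xy}^\sigma=e_{xy}^2-2$. So \eqref{eq:square} becomes
\[
2e_{xy}=b_xd_y+\frac{b_x^\sigma}{b_x}\cdot\frac{d_y^\sigma}{d_y}.
\]
The matrix $(e_{xy})$ has rank $2$, and its column space is spanned by the vectors $(x_{11})_{x\in U}$ and $(x_{22})_{x\in U}$. Hence $(b_x)_{x\in U}$ is a combination of these two vectors, which means that $U$ is collinear. Likewise $L$ is collinear. Both sets have at least three points, so both lines are axes. This contradicts Lemma~\ref{lem:axis}(ii).

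Assume now that $h=3$, with classes $|C_1|\ge|C_2|\ge|C_3|$. Then $|C_1|+|C_2|>r$, so no tangent plane contains $C_1\cup C_2$. Also $|C_1|\ge5$, where for $r=7$ we use Lemma~\ref{lem:small}(ii). By Lemma~\ref{lem:five}, three points of $C_1$ lie on an axis. Since $C_1$ lies in a tangent plane, we may assume $C_1\subset\Pi_U$. Then $\Pi_L$ meets both $C_1$ and $C_2$, so it misses $C_3$. Thus $C_3\subseteq U$, the plane $\Pi_U$ misses $C_2$, and $L=C_2$.

By Lemma~\ref{lem:axis}(ii), $|C_2|\ge(r+1)/2$. Lemma~\ref{lem:small}(ii) now excludes $r=7$, so $|C_2|\ge6$. By Lemma~\ref{lem:five} again, three points of $C_2$ lie on an axis. Its tangent planes are $\Pi_L$ and a plane $\Pi'\supset U$. As $\Pi'$ meets $C_2$ and $C_3$, it misses $C_1$. Hence $C_1\cup C_2\subset\Pi_L$, a contradiction.
\end{proof}

\section{Groups with point stabilizers of large order}\label{sec:large}

For composite $r$ the signs cannot be controlled as above, and we use \eqref{eq:galois} instead. Fix an odd integer $k\ge9$ coprime to $r$. A line is {\em long} if it contains more than $k$ points of the configuration.

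\begin{lemma}\label{lem:long}
Suppose that the diagonal line is long and $I\in\F$. Then every $y\in\F$ is upper triangular, lower triangular or antidiagonal. If $r$ is odd, then every long line is an axis.
\end{lemma}

\begin{proof}
Put $\alpha=y_{22}$ and $\beta=y_{11}$. For $\diag(f,f^{-1})\in\F$ we have $f\in\mu_{2r}$, and \eqref{eq:galois} gives
\[
T_k(\alpha f+\beta f^{-1})=\alpha^\sigma f^k+\beta^\sigma f^{-k}.
\]
After multiplication by $f^k$, this is an equation of degree at most $k$ in $f^2$ with more than $k$ roots. So it is an identity. Since $T_k(t)=t^k-kt^{k-2}+\cdots$, the coefficients of $f^{\pm(k-2)}$ give $\alpha^{k-2}(\alpha\beta-1)=\beta^{k-2}(\alpha\beta-1)=0$. Hence $y_{12}y_{21}=0$ or $\alpha=\beta=0$. In the second case $(I,y)=0$, which requires $r$ to be even.
\end{proof}

The next lemma is a Wronskian argument, in the spirit of the $abc$ theorem for function fields. The {\em rank} of a function of two variables is its rank as a matrix.

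\begin{lemma}\label{lem:curves}
Let $C,C'$ be irreducible curves in $\SL(2,\CC)$. Suppose that on $C\times C'$ the function $u=(x,y)$ has rank at least $2$ and $T_k(u)$ has rank at most $4$. Then
\[
u=f(x)g(y)+\frac1{f(x)g(y)}
\]
for some non-constant rational functions $f$ on $C$ and $g$ on $C'$.
\end{lemma}

\begin{proof}
Let $K=\CC(C')$ and let $\partial$ be a non-zero $\CC$-derivation of $K$. Extend it to the algebraic closure of $\CC(C\times C')$ so that it kills $\CC(C)$. Its field of constants is then the algebraic closure $\Omega$ of $\CC(C)$. The functions $y\mapsto T_k((x,y))$, $x\in C$, span a space $E\subset K$ of dimension at most $4$. The Wronskian construction gives a monic operator $\Lambda\in K[\partial]$ of order $\dim E$ with solution space $\Omega E$. In particular $\Lambda T_k(u)=0$.

Write $u=\lambda+\lambda^{-1}$ and $\delta=\lambda-\lambda^{-1}$. Then $\partial\lambda=\lambda\,\partial u/\delta$ and $\partial\delta=u\,\partial u/\delta$. By induction on $j\ge1$, the quotient $\delta^{2j-1}\partial^j(\lambda^{\pm k})/\lambda^{\pm k}$ is a polynomial of degree at most $2j-1$ in $\delta,u,\partial u,\dots,\partial^ju$. Hence
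\[
\delta^7\Lambda(\lambda^{\pm k})=\lambda^{\pm k}R_\pm,\qquad \lambda^kR_++\lambda^{-k}R_-=0,
\]
where $R_\pm$ are polynomials over $K$ of degree at most $7$ in $\delta,u,\partial u,\dots,\partial^4u$.

Regard all these as elements of the one-variable function field $\overline K(C)(\lambda)$ over $\overline K$. Let $P_0$ and $P_\infty$ be the zero and pole divisors of $\lambda$. They have the same degree $d$, and $d>0$ because $u$ depends on $x$. Both $u$ and $\delta$ have pole divisor $P_0+P_\infty$.

Write $u=\sum\alpha_i(x)\beta_i(y)$, with the $\alpha_i$ regular on $C$ and the $\beta_i$ independent over $\CC$. At each place at infinity of $C$, the pole order of $u$ is the largest pole order of an $\alpha_i$. So the poles of $\partial^ju=\sum\alpha_i\partial^j\beta_i$ are bounded by $P_0+P_\infty$, and those of $R_\pm$ by $7(P_0+P_\infty)$. If $R_+\ne0$, then $R_+=-\lambda^{-2k}R_-$ gives
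\[
\operatorname{div}R_+\ge(2k-7)P_\infty-7P_0 .
\]
The right-hand side has degree $(2k-14)d>0$, which is impossible. Thus $\Lambda(\lambda^k)=0$, and so $\lambda^k\in\Omega(C')$.

Now $(\lambda^k-\lambda^{-k})/\delta$ is a non-zero polynomial in $u$, so $\delta$ and $\lambda$ lie in $\Omega(C')$. As a function on $C'$ over $\Omega$, the element $\lambda$ has zeros and poles only at infinity. Its divisor is therefore defined over $\CC$, and $\lambda=fg$ with $f\in\Omega$ and $g\in\CC(C')$. Neither factor is constant, since $u$ has rank at least $2$. Finally, $g$ and $g^{-1}$ are independent, so evaluating $u=fg+f^{-1}g^{-1}$ at two suitable points of $C'$ shows that $f\in\CC(C)$.
\end{proof}

\begin{proposition}\label{prop:structure}
If a configuration $\F$ has no long line, then all but at most $k^3$ of its points lie in one tangent plane.
\end{proposition}

\begin{proof}
Let $Y\subseteq\PP^3$ be the common zero set of all forms of degree $k$ vanishing on $\F$, and let $\widehat Y$ be its preimage in $\SL(2,\CC)$. On forms of degree $k$, evaluation at a point of $\widehat Y$ is a linear combination of evaluations at points of $\F$. As $T_k$ is odd, $T_k((x,y))$ is the restriction to $\SL(2,\CC)^2$ of a form of bidegree $(k,k)$. By \eqref{eq:galois}, it therefore has rank at most $4$ on $\widehat Y\times\widehat Y$.

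Let $Z$ be a component of $Y$ that meets $\F$ and is neither a point nor a line. Choose an irreducible curve $C\subset\widehat Y$ over $Z$ with the same linear span as $Z$. The form has rank at least $2$ on this span, and by Lemma~\ref{lem:curves}, applied to $C\times C$, the rank is exactly $2$. So $Z$ spans a tangent plane $\Pi=N^\perp$.

We claim that $\Pi$ does not depend on $Z$. Suppose that another component gives a curve $C'$ spanning $\Pi'=N'^\perp\ne\Pi$. The pairing $\Pi\times\Pi'\to\CC$ has rank at least $2$, so Lemma~\ref{lem:curves} gives $(x,y)=fg+(fg)^{-1}$ on $C\times C'$. Thus the rank is exactly $2$, and so $N'\in\Pi$.

Take $\Pi$ to be the upper triangular plane, and let $a=x_{11}$, viewed as a function on $C$. The linear forms $(\,\cdot\,,y)$ restrict on $C$ to the space $\la a,a^{-1}\ra$ for $y\in\Pi$, and to $\la f,f^{-1}\ra$ for $y\in\Pi'$. These spaces differ, because $\Pi+\Pi'=V$ and $C$ spans a plane. The matrix $N'\in\Pi\cap\Pi'$ is singular and not a multiple of $N$, so it has exactly one non-zero diagonal entry. Hence one of $a,a^{-1}$ equals $\alpha f+\beta f^{-1}$, and $\alpha\beta\ne0$ since the two spaces differ. It follows that $a^k,a^{-k},f^k,f^{-k}$ are linearly independent.

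These four functions lie in the span of the functions $x\mapsto T_k((x,y))$, $y\in C\cup C'$. So $T_k((x,y))$ has rank $4$ on $C\times\widehat Y$. Realize it on $\widehat Y\times\widehat Y$ as the Gram matrix of vectors in a non-degenerate $4$-dimensional space. The vectors indexed by $C$ then span that space, so the rank on $C\times C$ is $4$. But on $C\times C$ the function equals $a(x)^ka(y)^{-k}+a(x)^{-k}a(y)^k$, which has rank $2$. This proves the claim.

If there is no such component $Z$, let $\Pi$ be any tangent plane. Every point of $\F\setminus\Pi$ lies on a component of $Y$ that is a point or a line, and each line carries at most $k$ points of $\F$. Lemma~\ref{lem:bezout} gives $|\F\setminus\Pi|\le k^3$.
\end{proof}

\begin{theorem}\label{thm:large}
Suppose that $r\ge2(k^3+k)$ for some odd $k\ge9$ coprime to $r$. Then \eqref{eq:main} holds for all $p\notin E_r$. In particular, this is so for every $r\ge10^4$.
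\end{theorem}

\begin{proof}
We prove \eqref{eq:goal}. Suppose first that there is no long line. Proposition~\ref{prop:structure} gives $n\le r+k^3\le(3r-1)/2$. If $\F$ is non-split, then its points in a tangent plane are collinear, and so $n\le k+k^3\le r$. From now on we assume that the diagonal line is long and that $I\in\F$.

Let $r$ be even. Let $D$ and $A$ be the sets of diagonal and antidiagonal elements of $\F$. By Lemmas~\ref{lem:long} and~\ref{lem:basic}(ii), $n\le2r-|D|+|A|$. Since $|D|>k$, we are done unless the antidiagonal line is long too. In that case Lemma~\ref{lem:long}, applied to this line, shows that every $y\in\F$ satisfies $y_{11}y_{22}=0$ or is diagonal. Hence $\F=D\cup A$ and $n\le2r$.

Let $r$ be odd, so that the diagonal line is an axis. The non-split case follows from Lemma~\ref{lem:axis}(i). Suppose that $n>(3r-1)/2$. Then $|U|,|L|>k^3+k$. If the configuration $U\cup L$ had no long line, then all but $k^3$ of its points would lie in a tangent plane $\Pi$. We may assume $\Pi\ne\Pi_U$. Then $\Pi\cap\Pi_U$ is a line, and $|U|\le k+k^3$, a contradiction. So $U\cup L$ has a long line. This line is an axis of $\F$, and we may assume that it contains two points of $U$. By Lemma~\ref{lem:axis}(ii), $L$ spans a line that is not an axis. But this line is long, contrary to Lemma~\ref{lem:long}.

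It remains to find $k$ when $r\ge10^4$. As $2(17^3+17)=9860$, one of $9,11,13,17$ will do unless $r$ is divisible by $3\cdot11\cdot13\cdot17=7293$. In that case $r\ge14586$, and we let $k$ be the least prime $k\ge19$ not dividing $r$. If $k=19$, then $2(k^3+k)=13756<r$. If $k\ge23$, then $r$ is at least $7293$ times the product of the primes in $[19,k)$. This exceeds $2(k^3+k)$ for $k=23$. It does so for all larger $k$ as well: by Bertrand's postulate, passing to the next prime multiplies $2(k^3+k)$ by less than $8$, while it multiplies the product by at least $23$.
\end{proof}

Two gaps remain. First, Theorems~\ref{thm:2}, \ref{thm:prime} and~\ref{thm:large} leave out finitely many composite orders, all below $10^4$. Second, they say nothing about $p\in E_r$, where a trace matrix need not lift with rank at most $4$. In particular, they do not reach stabilizers whose order is comparable with $p$.

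\begin{problem}
Decide whether \eqref{eq:main} holds for every $r\ne3$ and all sufficiently large $p$. Decide also whether, for large $r$, every characteristic in which it fails is bounded by a fixed power of $r$.
\end{problem}

\end{document}
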